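\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\countdist}{\textsc{CountDistinct}}

\title{Private Counting of Distinct Elements by a Lazy Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of distinct elements in a stream with insertions and deletions can be tracked privately if elements do not appear and disappear too often. Henzinger, Sricharan, and Steiner [RANDOM 2024] showed that if this happens $K$ times in total, then for constant $\eps$ and up to logarithmic factors, error $K^{1/2}$ is achievable under item-level $\eps$-differential privacy, and error $K^{1/3}$ under $(\eps,\delta)$-differential privacy. Their proof combines the sparse vector technique with noisy re-estimation of the count. We give a simpler proof of their theorem, with the same logarithmic factors. Our estimate moves up, moves down, or waits, according to a three-sided die. The probabilities of waiting telescope, and both privacy and accuracy follow from the resulting formula. The only result we quote in analyzing this walk is the composition theorem.
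\end{abstract}

\section{Introduction}

A service that continually publishes its number of active users should not reveal the activity of any one of them. Jain, Kalemaj, Raskhodnikova, Sivakumar, and Smith~\cite{JKRSS} studied this task under differential privacy in the turnstile model, where elements can both arrive and leave. Their error depends on the largest number of times that one element changes between present and absent.

Henzinger, Sricharan, and Steiner~\cite{HSS} considered the sum of these numbers over all elements, the \emph{total flippancy}. Their main theorem bounds the error in terms of this parameter, and they showed that it is nearly tight. Later work has addressed space~\cite{CEMMOZ}, sharper bounds for the parameter of Jain et al.~\cite{AJS}, and multiplicative error~\cite{ACS}. The proof in~\cite{HSS} is the simplest earlier proof of their theorem that we know.

In this paper we prove that theorem by a shorter, self-contained argument. We use a random walk whose distribution can be written down exactly. The lower bounds and the event-level reduction of~\cite{HSS} are separate results, which we do not revisit.

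\subsection{Problem Definition}

A stream over $d$ items is a sequence $x=(x^1,\dots,x^T)$ of vectors in $\{-1,0,1\}^d$. An entry $1$ inserts a copy of an item and an entry $-1$ deletes one. We work in the \emph{general model} of~\cite{HSS}, so many items may be updated at once and counts may be negative. Shorter streams are padded with zero vectors. Let $f_i^t(x)=1$ if $x_i^1+\dots+x_i^t>0$, and $f_i^t(x)=0$ otherwise. In particular, $f_i^0(x)=0$.

\begin{definition}[\countdist]
Let $Q^t(x)=\sum_{i=1}^d f_i^t(x)$. An algorithm for \countdist\ outputs a number $a^t$ after reading $x^t$ and before reading $x^{t+1}$. Its \emph{error} is $\max_t|a^t-Q^t(x)|$.
\end{definition}

Two streams are \emph{item-level neighbors} if they agree on the updates of all items but one. The \emph{total flippancy} of $x$ is $\sum_{i=1}^d\sum_{t=1}^T|f_i^t(x)-f_i^{t-1}(x)|$. Apart from $Q^0=0$ and $0\le Q^t\le d$, we need only two immediate consequences of these definitions:
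\begin{enumerate}
\item[(P1)] If $x$ and $y$ are neighbors, then $|Q^t(x)-Q^t(y)|\le1$ for all $t$.
\item[(P2)] If $x$ has total flippancy at most $K$, then $\sum_{t=1}^T|Q^t(x)-Q^{t-1}(x)|\le K$.
\end{enumerate}

\subsection{Summary of Results}

\paragraph*{Upper Bounds}
We prove Theorem~1 of~\cite{HSS} in the following explicit form.

\begin{theorem}\label{thm:main}
Let $d,T\ge1$, $K\ge0$, and $\beta\in(0,1)$ be given, and let $L=\ln(3T^2/\beta)$. Then \countdist\ in the general model has
\begin{enumerate}
\item for every $\eps>0$, an item-level $\eps$-differentially private algorithm with error at most
\[
\min\Big(d,\ K,\ 6\sqrt{\eps^{-1}KL},\ \eps^{-1}TL\Big);
\]
\item for all $\eps,\delta\in(0,1)$, an item-level $(\eps,\delta)$-differentially private algorithm with error at most
\[
\min\Big(d,\ K,\ 13\big(\eps^{-2}KDL^2\big)^{1/3},\ 2\eps^{-1}\sqrt{TDL}\Big),
\qquad\text{where }D=\ln(2/\delta).
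\]
\end{enumerate}
Privacy holds for all streams. The error bounds hold with probability at least $1-\beta$ on every stream of total flippancy at most $K$.
\end{theorem}

These are the bounds of~\cite{HSS}, since $L\le4\ln(T/\beta)$ for $T\ge2$ and $D=O(\ln(1/\delta))$ for $\delta$ bounded away from~$1$. Our statement differs from the printed one in two conventions: flips at time $1$ count towards $K$, and $\ln(1/\delta)$ is written as $\ln(2/\delta)$. Appendix~\ref{app} shows that the statement fails in degenerate cases without them. It also covers $T=1$.

\paragraph*{Time and Space Complexity}
Besides one counter per item, our algorithm stores a constant number of reals. With unit-cost real arithmetic, exponentiation, and sampling, it runs in time linear in $T$ and the number of nonzero updates.

\paragraph*{Comparison to the proof by Henzinger, Sricharan, and Steiner~\cite{HSS}.}
The substance of the theorem is the third term of each minimum. To obtain it, \cite{HSS} detect a stale estimate with the sparse vector technique~\cite{DNRRV,DR} and replace it by a fresh noisy count. Their algorithm has three families of Laplace variables, for thresholds, queries, and estimates. Our proof saves work in three places.
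\begin{itemize}
\item Their privacy lemma quotes the sparse vector theorem, whose proof is a change of variables in an integral over hidden noise, together with the Laplace mechanism. We use neither for the third term. Each probability that we compare has at most three data-dependent factors, all explicit.
\item Their accuracy proof bounds all three families of noise, and then compares consecutive noisy estimates to rule out an early abort. We never re-estimate the count. A correct step lowers the error by exactly the step length, so once the allowed steps are used up, the estimate can stay fixed.
\item Their analysis produces an additive term, which a further case distinction removes in each privacy regime. No such term arises here.
\end{itemize}
Both proofs quote the same composition theorems and obtain the other terms from the same standard algorithms.

\paragraph*{Generalizations}
Like the proof in~\cite{HSS}, ours applies to any real-valued statistic satisfying (P1) and (P2); see Section~\ref{sec:gen}.

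\subsection{Algorithm Overview}

The estimate $a$ starts at $0$ and moves in steps of length $\alpha$. At time $t$ we set $u=B^{(Q^t(x)-a)/\alpha}$ for a large base $B$, and choose between
\[
\text{step up},\quad\text{step down},\quad\text{wait}
\qquad\text{with odds}\qquad u:u^{-1}:W.
\]
Waiting publishes $a$ and advances the time. After a wait, $W$ becomes the total weight $u+u^{-1}+W$ of the draw just made. Thus the denominator of each waiting probability cancels the numerator of the next, and the privacy cost of a run of waits does not grow with its length. After a step, $W$ is reset to $B^2$.

We show that a step, together with all the waits before it, costs $3\alpha^{-1}\ln B$ in privacy. With high probability every step brings $a$ closer to the true count by $\alpha$, so $K/\alpha$ steps suffice. Ignoring $\eps$ and logarithms, basic composition then requires $K/\alpha^2\le1$, and advanced composition requires $K/\alpha^3\le1$.

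The ingredients have clear precedents. Each draw is modeled on the exponential mechanism~\cite{MT}. The waiting rule is a two-sided version of the iterative exponential mechanism of Durfee~\cite{Durfee}. He showed that it is equivalent to the sparse vector test with Gumbel noise (see also~\cite{CNN}), and derived privacy from the one-sided form of our formula~\eqref{eq:law}. We prove the formula directly and do not need the equivalence. Paying only when a slowly varying output changes goes back to Dwork, Naor, Pitassi, and Rothblum~\cite{DNPR}. Tracking a signal by fixed steps is known as delta modulation, and fixed ladders of outputs have been used for monotone statistics~\cite{FHO,GTZ}. Counting updates with a potential is the method of private multiplicative weights~\cite{HR}. Our contribution is to combine these ideas so that one draw decides both when and where the estimate moves.

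\section{Preliminaries}

\begin{definition}[Differential privacy~\cite{DMNS,DR}]
An algorithm $A$ is \emph{$(\eps,\delta)$-differentially private} ($(\eps,\delta)$-dp) if $\Pr[A(x)\in E]\le e^\eps\Pr[A(y)\in E]+\delta$ for all neighbors $x,y$ and all events $E$. Here $A(x)$ denotes the entire output. We write $\eps$-dp when $\delta=0$.
\end{definition}

Any function of the output of a private algorithm has the same privacy guarantee.

\begin{fact}[Composition; {\cite[Theorems 3.16 and 3.20]{DR}}]\label{fact:comp}
Run $k$ algorithms on the same input, where the $j$th is $(\eps_j,\delta_j)$-dp for every fixed value of the earlier outputs. The joint output is $(\sum_j\eps_j,\sum_j\delta_j)$-dp. If each algorithm is $\eta$-dp, then for every $\delta\in(0,1)$ the joint output is also
$\big(\eta\sqrt{2k\ln(1/\delta)}+k\eta(e^\eta-1),\,\delta\big)$-dp.
\end{fact}

\begin{corollary}\label{cor:comp}
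Let $\eps,\delta\in(0,1)$ and $D=\ln(2/\delta)$. If $k\eta^2\le\eps^2/(8D)$, then the composition of $k$ algorithms that are $\eta$-dp is $(\eps,\delta)$-dp.
\end{corollary}
\begin{proof}
We may assume $k\ge1$. Then $\eta\le1$, so $e^\eta-1\le2\eta$. The two summands in Fact~\ref{fact:comp} are therefore at most $\eps/2$ and $\eps^2/(4D)\le\eps/2$.
\end{proof}

The next fact is needed only for the last term of each minimum. It combines the Laplace and Gaussian mechanisms, at $L_1$-sensitivity $T$ and $L_2$-sensitivity $\sqrt T$, with the standard tail bounds and a union bound.

\begin{fact}[Independent noise; {\cite[Theorems 3.6 and A.1]{DR}}]\label{fact:noise}
Assume (P1), and add independent noise to each of $Q^1(x),\dots,Q^T(x)$. Laplace noise of scale $T/\eps$ gives $\eps$-dp and error at most $\eps^{-1}T\ln(T/\beta)$. For $\eps,\delta\in(0,1)$, Gaussian noise of variance $2TD/\eps^2$ gives $(\eps,\delta)$-dp and error at most $2\eps^{-1}\sqrt{TD\ln(2T/\beta)}$. Each error bound holds with probability at least $1-\beta$.
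\end{fact}

\section{An Item-Level Algorithm in the General Model}

\subsection{Known Total Flippancy}

We now prove Theorem~\ref{thm:main}. Algorithm~\ref{alg} runs in $S$ \emph{phases}, each of which lasts until the estimate takes a step or the stream ends. A step does not advance the time, so the walk can follow a large jump of the count before it has to answer. Note that $\ln B=L$.

\begin{algorithm}[ht]
\caption{\countdist\ by a lazy walk}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} stream $x$, parameters $T,K,\beta$, step length $\alpha>0$
\STATE $B\gets3T^2/\beta$;\quad $S\gets\lfloor K/\alpha\rfloor$;\quad $a\gets0$;\quad $t\gets1$
\FOR{phase $1,\dots,S$}
  \STATE $W\gets B^2$
  \WHILE{$t\le T$}
    \STATE $u\gets B^{(Q^t(x)-a)/\alpha}$
    \STATE draw $\sigma\in\{+1,-1,0\}$ with odds $u:u^{-1}:W$
    \STATE \textbf{if} $\sigma\ne0$ \textbf{then} $a\gets a+\sigma\alpha$ and end the phase
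    \STATE \textbf{else output} $a^t=a$;\quad $t\gets t+1$;\quad $W\gets W+u+u^{-1}$
  \ENDWHILE
\ENDFOR
\STATE \textbf{output} $a$ at all remaining times\label{line:last}
\end{algorithmic}
\end{algorithm}

The \emph{result} of a phase is $(t,\sigma)$ if it steps in direction $\sigma\in\{+1,-1\}$ at time $t$, and $\bot$ if it takes no step. Consider a phase that starts at time $s$ with estimate $a$, and put
\[
u_t=B^{(Q^t(x)-a)/\alpha},\qquad W_t=B^2+\sum_{r=s}^t\big(u_r+u_r^{-1}\big),\qquad W_{s-1}=B^2.
\]
These numbers are determined by $x$, $s$, and $a$. If the phase reaches time $t$, it draws with weights $u_t,u_t^{-1},W_{t-1}$, whose sum is $W_t$. Hence
\begin{equation}\label{eq:wait}
\Pr[\text{the phase waits at all of the times }s,\dots,t]=\prod_{r=s}^t\frac{W_{r-1}}{W_r}=\frac{B^2}{W_t},
\end{equation}
and so, for $s\le t\le T$,
\begin{equation}\label{eq:law}
\Pr[\text{result }(t,\sigma)]=\frac{B^2}{W_{t-1}}\cdot\frac{u_t^{\sigma}}{W_t},
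\qquad
\Pr[\text{result }\bot]=\frac{B^2}{W_T}.
\end{equation}

\begin{lemma}[Privacy]\label{lem:priv}
For fixed $s$ and $a$, the result of a phase is $(3L/\alpha)$-dp.
\end{lemma}
\begin{proof}
By (P1), replacing $x$ by a neighbor changes each $u_t^{\pm1}$ by a factor between $e^{-L/\alpha}$ and $e^{L/\alpha}$. The same then holds for each $W_t$, which is a sum of such terms and a positive constant. Each probability in~\eqref{eq:law} involves at most three of these quantities.
\end{proof}

\begin{lemma}[Accuracy]\label{lem:acc}
If $x$ has total flippancy at most $K$ and $S\le T$, then Algorithm~\ref{alg} has error at most $3\alpha$ with probability at least $1-\beta$.
\end{lemma}
\begin{proof}
Condition on the start $(s,a)$ of a phase. We call the phase \emph{bad} if one of two things happens.
\begin{enumerate}
\item[(a)] \emph{Its result is a pair $(t,\sigma)$ with $\sigma\cdot(Q^t(x)-a)<\alpha$.} Such a pair has $u_t^\sigma<B$, while $W_{t-1},W_t\ge B^2$. By~\eqref{eq:law}, its probability is below $1/B$. There are at most $2T$ such pairs.
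\item[(b)] \emph{It outputs $a$ at a time $t$ with $|Q^t(x)-a|>3\alpha$.} Let $t\ge s$ be the first time that satisfies this inequality, if there is one. Then $W_t>B^3$, and (b) requires the phase to wait at all of $s,\dots,t$. By~\eqref{eq:wait}, this has probability below $1/B$.
\end{enumerate}
So some phase is bad with probability at most $S(2T+1)/B\le3T^2/B=\beta$.

Suppose that no phase is bad. Then all outputs made during phases have error at most $3\alpha$. Line~\ref{line:last} produces outputs only after $S$ steps have been taken. To bound their error, follow the gap $|Q^t(x)-a|$ through the run. It is $0$ at time $0$. Every step lowers it by exactly $\alpha$, because (a) does not occur. All advances of time together raise it by at most $K$, by (P2). Hence, once $S$ steps have been taken, the gap never exceeds $K-S\alpha<\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
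All parameters are public, so it suffices to give an algorithm for whichever term of the minimum is smallest. Always answering $0$ has error at most $\min(d,K)$, and Fact~\ref{fact:noise} gives the fourth term. Suppose then that the third term is smaller than the others; in particular, $K>0$. We run Algorithm~\ref{alg} with
\[
\alpha=\sqrt{3\eps^{-1}KL}\quad\text{in part 1},\qquad
\alpha=\big(72\,\eps^{-2}KDL^2\big)^{1/3}\quad\text{in part 2}.
\]
In both parts, $3\alpha$ is at most the third term. With $\eta=3L/\alpha$, the bound $S\le K/\alpha$ gives
\begin{equation}\label{eq:budget}
S\eta\le\frac{3KL}{\alpha^2}=\eps\quad\text{in part 1},\qquad
S\eta^2\le\frac{9KL^2}{\alpha^3}=\frac{\eps^2}{8D}\quad\text{in part 2}.
\end{equation}

The start of each phase is determined by the earlier results. The outputs are determined by the $S$ results, since $a^t$ is $\alpha$ times the sum of the directions of all steps taken at times up to and including $t$. Privacy on all streams therefore follows from Lemma~\ref{lem:priv} and~\eqref{eq:budget}, by Fact~\ref{fact:comp} in part~1 and Corollary~\ref{cor:comp} in part~2.

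Rearranged, \eqref{eq:budget} says that $\alpha\ge3\eps^{-1}SL$ in part~1 and $\alpha\ge\eps^{-1}L\sqrt{72SD}$ in part~2. Since $\alpha$ is smaller than the fourth term and $L>1$, this forces $S\le T$. Lemma~\ref{lem:acc} now bounds the error by $3\alpha$.
\end{proof}

\subsection{Generalizations}\label{sec:gen}

Only the term $d$ used anything about $Q$ beyond $Q^0=0$, (P1), and (P2). Let $Q^t$ be any real-valued function of the first $t$ updates, with $Q^0=0$, that satisfies (P1) for a given neighbor relation. The same proof gives private algorithms that meet the other three bounds in each part of Theorem~\ref{thm:main} on every stream with $\sum_{t=1}^T|Q^t(x)-Q^{t-1}(x)|\le K$.

\begin{thebibliography}{99}\small
\bibitem{ACS} A. Aamand, J. Y. Chen, and S. Silwal. Skirting additive error barriers for private turnstile streams. arXiv:2602.10360, 2026.
\bibitem{AJS} J. D. Andersson, P. Jain, and S. Sivakumar. Improved accuracy for private continual cardinality estimation in fully dynamic streams via matrix factorization. arXiv:2601.02257, 2026.
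\bibitem{CNN} A. Chaturvedi, H. L. Nguyen, and T. Nguyen. Streaming submodular maximization with differential privacy. arXiv:2210.14315, 2022.
\bibitem{CEMMOZ} R. Cummings, A. Epasto, J. Mao, T. Mukherjee, T. Ou, and P. Zhong. Differentially private space-efficient algorithms for counting distinct elements in the turnstile model. arXiv:2505.23682, 2025.
\bibitem{Durfee} D. Durfee. Unbounded differentially private quantile and maximum estimation. NeurIPS 2023. arXiv:2305.01177.
\bibitem{DMNS} C. Dwork, F. McSherry, K. Nissim, and A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
\bibitem{DNPR} C. Dwork, M. Naor, T. Pitassi, and G. N. Rothblum. Differential privacy under continual observation. STOC 2010.
\bibitem{DNRRV} C. Dwork, M. Naor, O. Reingold, G. N. Rothblum, and S. Vadhan. On the complexity of differentially private data release: efficient algorithms and hardness results. STOC 2009.
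\bibitem{DR} C. Dwork and A. Roth. The algorithmic foundations of differential privacy. \emph{Foundations and Trends in Theoretical Computer Science} 9(3--4), 2014.
\bibitem{FHO} H. Fichtenberger, M. Henzinger, and L. Ost. Differentially private algorithms for graphs under continual observation. ESA 2021. arXiv:2106.14756.
\bibitem{GTZ} N. Gogate, K. Tomashevsky, and S. Zhou. A simple black-box framework for differentially private continual release on data streams. arXiv:2611.39229, 2026.
\bibitem{HR} M. Hardt and G. N. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. FOCS 2010.
\bibitem{HSS} M. Henzinger, A. R. Sricharan, and T. A. Steiner. Private counting of distinct elements in the turnstile model and extensions. RANDOM 2024. arXiv:2408.11637.
\bibitem{JKRSS} P. Jain, I. Kalemaj, S. Raskhodnikova, S. Sivakumar, and A. Smith. Counting distinct elements in the turnstile model with differential privacy under continual observation. NeurIPS 2023. arXiv:2306.06723.
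\bibitem{MT} F. McSherry and K. Talwar. Mechanism design via differential privacy. FOCS 2007.
\end{thebibliography}

\appendix
\section{Boundary Cases of the Statement}\label{app}

This appendix compares Theorem~\ref{thm:main} with the wording in~\cite{HSS}. The proof above does not depend on it.

\paragraph*{Flips at time 1.}
The sum that defines $K$ in~\cite{HSS} starts at $t=2$. Read literally, this makes error $O(K)$ impossible. Take the stream with no updates and the stream that only inserts all $d$ items at time $1$. Then $K=1$ is a valid bound for both, and a chain of $d$ neighbor changes joins them. For $\eps=1/d$, an $\eps$-dp algorithm with error below $d/2$ with probability $3/4$ on both would give $3/4\le e/4$, which is false.

Under the literal definition, Theorem~\ref{thm:main} still holds up to constant factors with $K'=K+2\eps^{-1}\ln(2/\beta)$ in place of $K$. At time $1$, release $z=Q^1(x)+Z$, where $Z$ is Laplace noise of scale $2/\eps$. For fixed $z$, the sequence $0,Q^1(x)-z,\dots,Q^T(x)-z$ satisfies (P1). With probability at least $1-\beta/2$, its total variation is at most $K'$. Track this sequence by Section~\ref{sec:gen} with parameters $\eps/2$ and $\beta/2$, add $z$ to the outputs, and apply Fact~\ref{fact:comp}.

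\paragraph*{Values of $\delta$ near 1.}
The bound with $\ln(1/\delta)$ cannot hold uniformly as $\delta\to1$. Take $d=K=1$, $T=2$, $\eps=1/2$, and $\delta=1-4\beta$, and let $\beta\to0$. Then $\ln(1/\delta)\ln^2(T/\beta)\to0$, so the error would eventually be below $1/2$. The algorithm would then distinguish no insertion from one insertion with probability $1-\beta$. Privacy requires $1-\beta\le e^{1/2}\beta+1-4\beta$, which is false.

\paragraph*{A single time step.}
If $T/\beta\ge2$, then $L\le4\ln(T/\beta)$. Otherwise $T=1$ and $\ell=\ln(1/\beta)<1$. In that case, answering $0$ or using the Laplace noise of Fact~\ref{fact:noise} gives error at most $\min(d,K,\ell/\eps)$. This is at most each of $(K\ell/\eps)^{1/2}$, $(K\ell^2/\eps^2)^{1/3}$, and $\sqrt{\ell}/\eps$. So in every case Theorem~\ref{thm:main} holds, up to constant factors, with $\ln(T/\beta)$ in place of $L$.

\end{document}
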